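\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}

\def\eps{\varepsilon}
\def\tO{\tilde{O}}
\def\dm{d_{min}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{An Approximation Scheme for the Min-Distance Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The median of a graph is the vertex whose total distance to the others is smallest. In undirected graphs it can be $(1+\eps)$-approximated in near-linear time. We consider directed graphs under the \emph{min-distance}, the shorter of the two one-way distances. This measure violates the triangle inequality. Fast approximations are known for its diameter and radius, but to our knowledge no constant factor approximation of its median was known in truly subquadratic time on sparse graphs.

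We $(1+\eps)$-approximate the total min-distance of \emph{every} vertex of a weighted directed graph in $\tO(m\sqrt n/\eps^3)$ time. For combinatorial algorithms on sparse graphs the exponent is optimal under the Boolean Matrix Multiplication hypothesis, even if one asks only for the median and allows an arbitrary constant factor. More generally, for constant $\eps$ we approximate the sum of the $h$ largest min-distances from every vertex in $\tO(m(n/h+\sqrt n))$ time. This interpolates between eccentricity and closeness centrality, and we give a matching conditional lower bound on sparse graphs throughout the range of $h$.
\end{abstract}

\section{Introduction}
There are two classical ways to choose a central vertex of a graph. A \emph{center} minimizes the largest distance to another vertex, and a \emph{median} minimizes the sum of the distances. The reciprocal of this sum is the closeness centrality. Slater's $h$-\emph{centrum} \cite{Sla78} lies between the two: it minimizes the sum of the $h$ largest distances.

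All of these can be read off from All-Pairs Shortest Paths (APSP) in $\tO(mn)$ time.\footnote{$\tO$ suppresses factors polylogarithmic in $n$.} For the median of a sparse graph, an exact algorithm in $O(n^{2-\eta})$ time with $\eta>0$ would refute the Hitting Set conjecture \cite{AVW16}. Approximation is much easier in undirected graphs. There, near-linear time suffices for a $(1+\eps)$-approximation of the median \cite{Ind99,Tho05}, and even of all closeness centralities \cite{CCK15}. These algorithms rely on the distance being a metric.

For directed graphs, Abboud, Vassilevska Williams and Wang \cite{AVW16} introduced the \emph{min-distance} $\dm(u,v)=\min\{d(u,v),d(v,u)\}$. It is the cost of serving a client when either the client or the provider may make the trip. It remains meaningful in directed acyclic graphs (DAGs), where all roundtrip distances between distinct vertices are infinite. It is not a metric, however, so it has required its own algorithms.

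Work so far has concerned the \emph{largest} min-distances. After constant factor approximations of Min-Diameter and Min-Radius in DAGs \cite{AVW16}, Dalirrooyfard et al.~\cite{DVVWXY19} obtained factors $3$ and $3+\eps$ in general graphs in $\tO(m\sqrt n)$ time. Chechik and Zhang \cite{CZ22} obtained factor $4$ in near-linear time, and Kirkpatrick \cite{Kir26} improved this to $3$ for Min-Diameter. See also \cite{DK21} for DAGs. For both problems, a factor below $2$ conditionally requires essentially quadratic time \cite{AVW16,BKV23}.

We study the remaining classical parameter, \emph{Min-Median}, which minimizes the average cost of service. We know of no earlier algorithm for it, with any constant approximation factor, that improves on exact or approximate \cite{Zwi02} APSP. Uniform sampling \cite{EW01} gives only an additive error proportional to the diameter, because a few distant vertices can account for nearly the whole sum.

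\subsection{Our Results}
For $1\le h\le n-1$, let $\sigma_h(v)$ be the sum of the $h$ largest values of $\dm(u,v)$ over $u\ne v$. Thus $\sigma_1(v)$ is the min-eccentricity of $v$, and $\sigma_{n-1}(v)$ is its total min-distance.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a directed graph with positive integer weights polynomial in $n$, an integer $1\le h\le n-1$ and $0<\eps<1$, runs in $\tO\big(m(n/h+\sqrt n)/\eps^3\big)$ time and with high probability outputs for every vertex $v$ a value between $\sigma_h(v)$ and $(1+\eps)\sigma_h(v)$.
\end{theorem}

Taking $h=n-1$ gives a $(1+\eps)$-approximation of Min-Median, and of all closeness centralities under the min-distance, in $\tO(m\sqrt n/\eps^3)$ time. So the barrier at factor $2$ for Min-Radius does not apply to the median.

On the other hand, the near-linear time algorithms for Min-Radius are unlikely to have a counterpart.

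\begin{theorem}\label{thm:bmm}
Fix $\alpha\ge1$, $0<\eta<1/2$ and a function $h=h(n)\ge\sqrt n$. Suppose that $\min_v\sigma_h(v)$ can be $\alpha$-approximated in $O(n^{3/2-\eta})$ time in directed graphs with $O(n)$ edges and positive integer weights $O(n)$. Then a triangle in an $N$-vertex graph can be detected in $O(N^{3-2\eta})$ time. The reduction is combinatorial.
\end{theorem}

The Boolean Matrix Multiplication hypothesis is equivalent to the statement that no combinatorial algorithm detects triangles in truly subcubic time \cite{VW18}. The best known combinatorial bound is $N^3/2^{\Omega(\sqrt{\log N})}$ \cite{CLW26}. For small $h$ we have a lower bound against all algorithms.

\begin{theorem}\label{thm:ov}
Fix $0\le\gamma\le1/2$ and $0<\delta,\eta<1/2$, and let $h=\lceil n^\gamma\rceil$. Suppose that all values $\sigma_h(v)$ of an unweighted graph can be $(3/2-\delta)$-approximated in $O(mn^{1-\gamma-\eta})$ time. Then Orthogonal Vectors on $N$ vectors of dimension $k\le N$ can be solved in $O(N^{2-\eta}k)$ time.
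\end{theorem}

Such an algorithm would refute the Strong Exponential Time Hypothesis \cite{Wil05}. Under the two hypotheses, the optimal exponent for a combinatorial approximation scheme for all values $\sigma_h(v)$ in sparse graphs, with $h=\Theta(n^\gamma)$, is therefore $\max\{2-\gamma,3/2\}$. We do not claim optimality for dense graphs, or for algorithms using fast matrix multiplication when $\gamma>1/2$.

\subsection{Our Techniques}
\subparagraph*{Separating the bulk from the tail.}
We estimate the number of moderately distant vertices by sampling and treat the very distant ones separately. Cohen, Delling, Pajor and Werneck \cite{CDPW14} use this division in metrics, where the large distances from $v$ are approximated by those from one nearby pivot. Under the min-distance, two nearby vertices can have very different large distances. We instead \emph{list} the very distant vertices of each $v$.

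\subparagraph*{A partition that tolerates exceptions.}
We build on the partition of Dalirrooyfard et al.~\cite{DVVWXY19}, which splits the vertices according to whether their distance to or from a random pivot is smaller. For Min-Diameter, a pivot that is far from even one vertex already gives a good estimate. Our pivots may each be far from $K$ vertices, and those pairs are the ones we must account for. We copy the exceptional vertices to both sides of the split and stop at parts of size $K$. There are $\tO(n/K)$ splits, so the copying is affordable.

\subparagraph*{Partial searches with small additive error.}
As in \cite{AVW16,DVVWXY19}, we finish with a partial search from every vertex. Our searches stop at vertices that a pivot reaches almost as quickly as the source does, much like the cluster searches of Thorup and Zwick \cite{TZ05}. We bound their cost by partitioning \emph{pairs} consisting of a vertex and a distance scale.

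\subsection{Notation}
The input $G=(V,E)$ has $n$ vertices, $m$ edges and weights in $\{1,\dots,M\}$, where $M=n^{O(1)}$. We assume $m\ge n-1$, since otherwise every $\sigma_h(v)$ is infinite. We write $d(u,v)$ for the length of a shortest path from $u$ to $v$, which may be $\infty$. ``With high probability'' means with probability at least $1-n^{-c}$, for a constant $c$ of our choice.

For real $\tau\ge0$, let $N_v(\tau)=|\{u:\dm(u,v)>\tau\}|$. Exactly $\min\{h,N_v(\tau)\}$ of the $h$ largest min-distances from $v$ exceed $\tau$, so
\begin{equation}\label{eq:layer}
\sigma_h(v)=\int_0^\infty\min\{h,N_v(\tau)\}\,d\tau .
\end{equation}
We call $v$ \emph{$(r,K)$-good} if $N_v(r)\le K$.

\subsection{Organization}
Section~\ref{sec:overview} outlines the algorithm. Section~\ref{sec:part} constructs the partition, and Section~\ref{sec:list} uses it to list distant vertices. Section~\ref{sec:median} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} proves the lower bounds.

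\section{Overview of the Algorithm}\label{sec:overview}
Consider the total min-distance, with $\eps$ constant and $K=\sqrt n$. From $\tO(\sqrt n)$ sampled vertices we can find, for each $v$, a radius $r$ such that $v$ is $(r,K)$-good and its total is $\Omega(Kr)$. The same sample accurately estimates the total when all distances are truncated at $2r/\eps$. Above this threshold, an additive error of $2r$ is a small relative error. It is thus enough to find the vertices at min-distance more than $2r$ from each good vertex, and to estimate those distances up to a factor $1+\eps$ and an additive $2r$.

\subsubsection*{Algorithm for DAGs}
Let $w$ be the middle good vertex in a topological order. With at most $K$ exceptions, the vertices before $w$ reach it within distance $r$ and the vertices after $w$ are reached from it within distance $r$. Set aside $w$ and the exceptional good vertices. Every other good vertex is within $2r$ of all non-exceptional vertices on the opposite side. We can therefore recurse on the two sides, keeping the exceptions as possible distant vertices for both. After $O(n/K)$ splits, the lists of possible distant vertices have average length $\tO(K)$.

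We still need the distances to the listed vertices. An exceptional vertex may lie anywhere in the order, so the search from $v$ cannot be confined to an interval. Suppose, however, that $d(v,w)\le r$ and that the search from $v$ arrives at $x$ with $d(w,x)\le d(v,x)+r$. Then going through $w$ loses at most $2r$ on every path that continues from $x$, so the search need not continue there.

\subsubsection*{Algorithm for general graphs}
We replace ``before $w$'' by the condition $d(v,w)<d(w,v)$, breaking ties consistently. This relation is a tournament, so a random pivot is likely to split any set evenly. The argument above needs no transitivity.

To see why the searches are cheap, fix a vertex $x$ and a distance $\tau$. If $d(w,x)\le\tau+r$, then searches from the first side of $w$ that arrive at $x$ at distance $\tau$ stop there. If $d(w,x)>\tau+r$, then no search from the second side arrives at $x$ within distance $\tau$. So only one side of each split can scan $x$ at this distance. After rounding distances to powers of $1+\eps$, each edge is scanned $\tO(K)$ times in total.

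\section{Preliminary Graph Partitioning}\label{sec:part}
The following definition and lemma are from \cite{DVVWXY19}, up to the constant in the lemma. We include a proof for completeness.

\begin{definition}
Fix a linear order on $V$. For $w\in V$, the set $S_w$ consists of the vertices $v\ne w$ such that either $d(v,w)<d(w,v)$, or the two distances are equal and $v$ precedes $w$. The set $T_w$ consists of the other vertices $v\ne w$.
\end{definition}

For distinct $v,w$, exactly one of $v\in S_w$ and $w\in S_v$ holds. Also, $\dm(v,w)$ equals $d(v,w)$ for $v\in S_w$ and equals $d(w,v)$ for $v\in T_w$.

\begin{lemma}\label{lem:balance}
In every nonempty $U\subseteq V$, more than half of the vertices $w$ satisfy $|S_w\cap U|\le\frac78|U|$ and $|T_w\cap U|\le\frac78|U|$.
\end{lemma}
\begin{proof}
Let $B$ be the set of $w\in U$ with $|T_w\cap U|>\frac78|U|$. Each such $w$ has $|S_w\cap U|<|U|/8-1$. If $B$ is nonempty, then
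\[
\binom{|B|}{2}=\sum_{w\in B}|S_w\cap B|<|B|\left(\frac{|U|}{8}-1\right).
\]
Hence $|B|<|U|/4$. The same argument applies with $S$ and $T$ exchanged.
\end{proof}

Fix $r\ge1$, an integer $1\le K\le n$, and a set $A$ of $(r,K)$-good vertices. We construct a binary tree in which each node $z$ has \emph{sources} $A_z\subseteq A$ and \emph{targets} $Q_z\subseteq V$. The root has sources $A$ and targets $V$.

If $|A_z|\le K$, then $z$ is a leaf. Otherwise we choose a \emph{pivot} $w\in A_z$ satisfying the inequalities of Lemma~\ref{lem:balance} for $U=A_z$, and create two children:
\begin{itemize}
\item The \emph{$S$-child} has sources $\{v\in A_z\cap S_w:d(v,w)\le r\}$ and targets $\{u\in Q_z:d(w,u)>r\}$.
\item The \emph{$T$-child} has sources $\{v\in A_z\cap T_w:d(w,v)\le r\}$ and targets $\{u\in Q_z:d(u,w)>r\}$.
\end{itemize}
The \emph{home} $z(v)$ of $v\in A$ is the deepest node of which it is a source. Let $P^S(v)$ be the set of pivots at which the path from the root to $z(v)$ takes the $S$-child, and define $P^T(v)$ likewise. By construction,
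\begin{equation}\label{eq:near}
d(v,w)\le r\ \text{ for } w\in P^S(v),\qquad d(w,v)\le r\ \text{ for } w\in P^T(v).
\end{equation}

\begin{lemma}\label{lem:tree}
With high probability, the tree and all distances to and from its pivots can be computed in $\tO(mn/K)$ time. Moreover:
\begin{enumerate}
\item the tree has $O(\log n)$ levels;
\item each node is the home of at most $K+1$ vertices;
\item $\sum_z|Q_z|=O(n\log^2n)$;
\item if $v\in A$ and $u\notin Q_{z(v)}$, then $\dm(u,v)\le2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property 1 holds because a child has at most $7/8$ of its parent's sources. The internal nodes on one level have disjoint source sets of size more than $K$, so there are $O((n/K)\log n)$ internal nodes in all. At each one we try random sources as pivots, running Dijkstra's algorithm to and from each. By Lemma~\ref{lem:balance}, $O(\log n)$ trials suffice with high probability. The children are then formed in $O(n)$ time. This gives the time bound.

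Property 2 is immediate for leaves. At an internal node with pivot $w$, a source that enters neither child is either $w$ or at min-distance more than $r$ from $w$. Since $w$ is good, there are at most $K+1$ such sources.

A target enters both children only if its min-distance from $w$ exceeds $r$. Each split therefore increases the total number of targets by at most $K$. So each level has $n+K\cdot O((n/K)\log n)=O(n\log n)$ targets, counted with multiplicity. This proves property 3.

For property 4, consider the step of the path to $z(v)$ at which $u$ ceases to be a target, and let $w$ be the pivot there. If the step is to the $S$-child, then $d(v,u)\le d(v,w)+d(w,u)\le2r$. If it is to the $T$-child, then $d(u,v)\le d(u,w)+d(w,v)\le2r$.
\end{proof}

\section{Distant Vertices Algorithm}\label{sec:list}

\begin{theorem}\label{thm:list}
Given $r\ge1$, an integer $1\le K\le n$, $0<\eps<1$ and a set $A$ of $(r,K)$-good vertices, we can compute, with high probability in $\tO(mn/K+mK/\eps)$ time, a list $L(v)\subseteq V$ for each $v\in A$ and a value $D(v,u)$ for each $u\in L(v)$, such that:
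\begin{enumerate}
\item $L(v)$ contains every $u$ with $\dm(u,v)>2r$;
\item $\dm(u,v)\le D(v,u)\le(1+\eps)\dm(u,v)+2r$ for every $u\in L(v)$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm Description}
Build the tree of Lemma~\ref{lem:tree} and set $L(v)=Q_{z(v)}$. Call $0$ and the numbers $(1+\eps)^i$, for integers $i\ge0$, \emph{scales}. For an integer $t\ge0$, let $\up{t}$ be the smallest scale that is at least $t$. Then $t\le\up{t}\le(1+\eps)t$.

For each $v\in A$ run a \emph{forward search}. This is Dijkstra's algorithm from $v$ with one change. When a vertex $x$ is extracted with label $\ell^+_v(x)$, we relax its outgoing edges only if
\begin{equation}\label{eq:scan}
d(w,x)>\up{\ell^+_v(x)}+r\qquad\text{for all }w\in P^S(v).
\end{equation}
In that case we say that $x$ is \emph{scanned at scale} $\up{\ell^+_v(x)}$. Labels are kept in a dictionary, and an unreached vertex implicitly has label $\infty$.

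Also run a \emph{backward search} from $v$ along reversed edges, with labels $\ell^-_v$. It scans an extracted vertex $x$ only if $d(x,w)>\up{\ell^-_v(x)}+r$ for all $w\in P^T(v)$.

Taking an empty minimum to be $\infty$, define
\begin{align*}
D^+(v,u)&=\min\Big\{\ell_v^+(u),\ r+\min_{w\in P^S(v)}d(w,u)\Big\},\\
D^-(v,u)&=\min\Big\{\ell_v^-(u),\ r+\min_{w\in P^T(v)}d(u,w)\Big\}.
\end{align*}
For each $u\in L(v)$, output $D(v,u)=\min\{D^+(v,u),D^-(v,u)\}$.

\subsection{Analysis}
The first assertion of Theorem~\ref{thm:list} is property 4 of Lemma~\ref{lem:tree}. The next lemma implies the second.

\begin{lemma}\label{lem:stretch}
For all $v\in A$ and $u\in V$,
\[
d(v,u)\le D^+(v,u)\le(1+\eps)d(v,u)+2r,
\]
and the same inequalities hold with $d(u,v)$ and $D^-(v,u)$.
\end{lemma}
\begin{proof}
Every finite label is the length of a path from $v$. For $w\in P^S(v)$, \eqref{eq:near} gives $d(v,u)\le r+d(w,u)$. This proves the lower bound.

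For the upper bound we may assume that $d(v,u)$ is finite. Take a shortest path $v=x_0,x_1,\dots,x_q=u$. By induction on $i$, if $x_0,\dots,x_{i-1}$ are all scanned, then $\ell^+_v(x_i)=d(v,x_i)$. So we are done if $x_0,\dots,x_{q-1}$ are all scanned.

Otherwise let $x$ be the first unscanned vertex on the path. Its label is $d(v,x)$ and it fails \eqref{eq:scan}, so some $w\in P^S(v)$ has $d(w,x)\le(1+\eps)d(v,x)+r$. Hence
\[
D^+(v,u)\le r+d(w,x)+d(x,u)\le(1+\eps)d(v,u)+2r .
\]
For $D^-$, reverse all edges and use $P^T(v)$.
\end{proof}

A single search may scan much of the graph. We show that few searches scan any one vertex.

\begin{lemma}\label{lem:load}
For each vertex $x$ and scale $\tau$, only $O(K\log n)$ searches scan $x$ at scale $\tau$.
\end{lemma}
\begin{proof}
Define a path $\pi$ from the root to a leaf as follows. At a node with pivot $w$, take the $S$-child if $d(w,x)>\tau+r$ and the $T$-child otherwise. This path depends only on $x$ and $\tau$.

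Suppose the forward search from $v$ scans $x$ at scale $\tau$. For $w\in P^S(v)$, condition \eqref{eq:scan} gives $d(w,x)>\tau+r$. For $w\in P^T(v)$, \eqref{eq:near} gives
\[
d(w,x)\le d(w,v)+d(v,x)\le r+\ell^+_v(x)\le r+\tau .
\]
So the path to $z(v)$ makes the same choice as $\pi$ at each step, and $z(v)$ lies on $\pi$. By properties 1 and 2 of Lemma~\ref{lem:tree}, there are $O(K\log n)$ such vertices $v$.

For backward searches, use the path that takes the $T$-child exactly when $d(x,w)>\tau+r$. The scanning rule gives agreement at pivots in $P^T(v)$. At pivots in $P^S(v)$, agreement follows from $d(x,w)\le d(x,v)+d(v,w)\le\tau+r$.
\end{proof}

\paragraph*{Runtime analysis}
The tree takes $\tO(mn/K)$ time. Finite labels are at most $nM$, so $O(\eps^{-1}\log n)$ scales occur. By Lemma~\ref{lem:load}, all searches together relax $\tO(mK/\eps)$ edges. A search extracts at most one more vertex than the number of edges it relaxes, and each extraction, including its test, takes $O(\log n)$ time. By properties 2 and 3 of Lemma~\ref{lem:tree},
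\[
\sum_{v\in A}|L(v)|\le(K+1)\sum_z|Q_z|=\tO(nK),
\]
and each value $D(v,u)$ takes $O(\log n)$ time. This completes the proof of Theorem~\ref{thm:list}.

\section{Min-Median Algorithm}\label{sec:median}
We now prove Theorem~\ref{thm:main}. Assume $\eps\le1/10$. We compute estimates $\hat\sigma(v)$ that are infinite when $\sigma_h(v)$ is, and otherwise satisfy $|\hat\sigma(v)-\sigma_h(v)|\le20\eps\,\sigma_h(v)$. The theorem follows by decreasing $\eps$ by a constant factor and dividing the estimates by $1-20\eps$. Set
\[
K=\min\{h,\lceil\sqrt n\,\rceil\}.
\]

\subsubsection*{Algorithm Step 1: Sampling}
Put each vertex into a set $R$ independently with probability $p=\min\{1,C\ln n/(\eps^3K)\}$, where $C$ is a large constant. Run Dijkstra's algorithm to and from every vertex of $R$, and define
\[
\hat N_v(\tau)=\frac1p\,\big|\{u\in R:\dm(u,v)>\tau\}\big|.
\]
Let $r(v)$ be the smallest $r\in\{1,2,4,\dots,2^{\lceil\log_2(nM)\rceil}\}$ with $\hat N_v(r)\le K/2$. If there is none, then some sampled vertex is at infinite min-distance from $v$. In that case output $\hat\sigma(v)=\infty$ and skip the remaining steps for $v$.

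\subsubsection*{\emph{Analysis Step 1}}
By a standard concentration bound (Lemma~\ref{lem:conc} in the appendix), with high probability
\begin{equation}\label{eq:sample}
|\hat N_v(\tau)-N_v(\tau)|\le\eps N_v(\tau)+\eps^2K\qquad\text{for all }v\in V,\ \tau\ge0.
\end{equation}
We assume this from now on.

\begin{lemma}\label{lem:radius}
If $r(v)=r$, then $v$ is $(r,K)$-good and $\sigma_h(v)\ge Kr/8$.
\end{lemma}
\begin{proof}
By \eqref{eq:sample}, $N_v(r)\le(K/2+\eps^2K)/(1-\eps)\le K$.

If $r\ge2$, then $\hat N_v(r/2)>K/2$, so $N_v(r/2)\ge(K/2-\eps^2K)/(1+\eps)\ge K/4$. If $r=1$, then $N_v(r/2)=n-1\ge K/4$ as well. Since $K\le h$, the integrand in \eqref{eq:layer} is at least $K/4$ on $[0,r/2]$.
\end{proof}

\subsubsection*{Algorithm Step 2: Adding the distant vertices}
For each value $r$, apply Theorem~\ref{thm:list} to $A=\{v:r(v)=r\}$. Lemma~\ref{lem:radius} shows that its hypothesis holds. For each $v$ let $\theta_v=2r(v)/\eps$, and define
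\[
\tilde N_v(\tau)=
\begin{cases}
\hat N_v(\tau)&\text{if }\tau<\theta_v,\\
|\{u\in L(v):D(v,u)>\tau\}|&\text{if }\tau\ge\theta_v.
\end{cases}
\]
Output $\hat\sigma(v)=\int_0^\infty\min\{h,\tilde N_v(\tau)\}\,d\tau$.

\subsubsection*{\emph{Analysis Step 2}}
Fix $v$, and write $r=r(v)$, $\theta=\theta_v$ and $\sigma=\sigma_h(v)$. If $\sigma=\infty$, then some $u$ has $\dm(u,v)=\infty$. This $u$ belongs to $L(v)$ and has $D(v,u)=\infty$, so the output is $\infty$.

Suppose now that $\sigma$ is finite. Let $f(\tau)=\min\{h,N_v(\tau)\}$ and $\tilde f(\tau)=\min\{h,\tilde N_v(\tau)\}$. We bound the error on the two sides of $\theta$ separately.

\begin{claim}\label{cl:bulk}
$\int_0^\theta|\tilde f-f|\le17\eps\sigma$.
\end{claim}
\begin{claim}\label{cl:tail}
$0\le\int_\theta^\infty(\tilde f-f)\le3\eps\sigma$.
\end{claim}
By \eqref{eq:layer}, the claims give $|\hat\sigma(v)-\sigma|\le20\eps\sigma$, as required.

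\begin{proof}[Proof of Claim~\ref{cl:bulk}]
Let $\tau<\theta$. We have $|\tilde f(\tau)-f(\tau)|\le\eps f(\tau)+\eps^2K$. When $N_v(\tau)\le h$, this follows directly from \eqref{eq:sample}. When $N_v(\tau)>h$, it follows from $f(\tau)=h$ and $\hat N_v(\tau)\ge(1-\eps)h-\eps^2K$. Integrating and applying Lemma~\ref{lem:radius},
\[
\int_0^\theta|\tilde f-f|\le\eps\sigma+\eps^2K\theta=\eps\sigma+2\eps Kr\le17\eps\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:tail}]
Let $\lambda=(1+\eps)/(1-\eps)\le1+3\eps$, and let $\tau\ge\theta$, so that $2r\le\eps\tau$. If $\dm(u,v)>\tau$, then $u\in L(v)$ and $D(v,u)>\tau$. Conversely, if $D(v,u)>\tau$, then $(1+\eps)\dm(u,v)>\tau-2r\ge(1-\eps)\tau$. Therefore
\[
f(\tau)\le\tilde f(\tau)\le f(\tau/\lambda).
\]
This gives the lower bound. Since $f$ is nonincreasing, $\int_{\theta/\lambda}^\theta f\le(1-1/\lambda)\int_0^\theta f$. Thus
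\[
\int_\theta^\infty\tilde f\le\lambda\int_{\theta/\lambda}^\infty f
\le(\lambda-1)\int_0^\theta f+\lambda\int_\theta^\infty f
=(\lambda-1)\sigma+\int_\theta^\infty f.\qedhere
\]
\end{proof}

\subsubsection*{Runtime analysis}
\noindent{\bf Step 1:} With high probability $|R|=\tO(n/(\eps^3K))$. Running the searches and sorting each vertex's distances to $R$ takes $\tO(mn/(\eps^3K))$ time.

\noindent{\bf Step 2:} There are $O(\log n)$ values of $r$, so the calls to Theorem~\ref{thm:list} take $\tO(mn/K+mK/\eps)$ time. The step function $\tilde N_v$ has at most $|R|+|L(v)|+1$ breakpoints, so all integrals are computed by sorting within the bounds already stated.

Since $n/K\le n/h+\sqrt n$ and $K\le\lceil\sqrt n\,\rceil$, the total is $\tO(m(n/h+\sqrt n)/\eps^3)$. We abort in the unlikely event that this bound is exceeded. This proves Theorem~\ref{thm:main}.

\section{Conditional Lower Bounds}\label{sec:lb}

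\subsection{Large $h$: triangle detection}
The instance has $\Theta(\sqrt n)$ candidate medians, which are far from one another. A candidate has a group of $\sqrt n$ further distant vertices exactly when it corresponds to a vertex in no triangle. We encode triangles by the usual four-layer construction.

\begin{proof}[Proof of Theorem~\ref{thm:bmm}]
We may assume that $\alpha$ is an integer. Let $H$ be a simple graph on $\{1,\dots,N\}$ with $N\ge3$. Set $s=7\alpha N$, $n=s^2$ and $W=4n$.

The graph $G$ has vertices $a_i,b_i,c_i,z_i$ for $1\le i\le N$, a vertex $z_0$, and a hub $o$. Its remaining $n-4N-2$ vertices are \emph{pendants}. Assign $s$ pendants to each of $z_1,\dots,z_N$, and assign the rest, at least $s$ of them, to $z_0$. Add the following \emph{light} edges of weight $1$:
\begin{enumerate}
\item $(a_i,b_j)$, $(b_i,c_j)$ and $(c_i,z_j)$ for every ordered pair $(i,j)$ adjacent in $H$;
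\item $(a_i,z_j)$ for every $1\le i\le N$ and $j\in\{0,\dots,N\}\setminus\{i\}$;
\item an edge from each $z_j$ to each of its pendants.
\end{enumerate}
Finally, join $o$ to every other vertex in both directions by edges of weight $W$. The graph has $O(n)$ edges and is built in $O(N^2)$ time.

Two distinct vertices have min-distance at most $4$ if a light path joins them in either direction. Otherwise their min-distance lies in $[W,2W]$. There is a light path from $a_i$ to $z_i$ exactly when $i$ lies in a triangle of $H$.

\noindent{\bf Case 1:} some $i$ lies in a triangle. Then $a_i$ has light paths to all the $z_j$ and all pendants. There are $3N$ other vertices besides $a_i$, so
\[
\sigma_h(a_i)\le4n+3N\cdot2W=(6N+1)W<7NW.
\]

\noindent{\bf Case 2:} $H$ has no triangle. Then $a_i$ has no light path to the pendants of $z_i$. The vertex $z_0$ and its pendants have none to the pendants of $z_1$. Every other vertex has none to the pendants of $z_0$. No light edge leaves a pendant, so every vertex $v$ is at min-distance at least $W$ from at least $s$ vertices. As $h\ge\sqrt n=s$, we get $\sigma_h(v)\ge sW=\alpha\cdot7NW$.

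An $\alpha$-approximation distinguishes the two cases, in time $O(n^{3/2-\eta})=O(N^{3-2\eta})$.
\end{proof}

\subsection{Small $h$: orthogonal vectors}
In Orthogonal Vectors we are given $X,Y\subseteq\{0,1\}^k$, each of size $N$, and ask whether $x\cdot y=0$ for some $x\in X$ and $y\in Y$. We use the standard graph for distinguishing distance $2$ from $3$, which goes back to Roditty and Vassilevska Williams \cite{RV13}, and replicate one side.

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Let $n=2N+k+2$ and $h=\lceil n^\gamma\rceil$. We may assume that $N$ is large, so that $h\le N$. Divide $Y$ into $O(h)$ nonempty groups of size at most $\lfloor N/h\rfloor$.

For each group we build a graph on $n$ vertices, with every edge present in both directions. It has a vertex for each vector of $X$, a vertex for each coordinate, and two hubs $o_X,o_Y$. The other $N$ vertices are copies of the vectors in the group, with at least $h$ copies of each. Join every vector and every copy to the coordinates in which it is $1$. Join $o_X$ to $X$ and to all coordinates. Join $o_Y$ to all copies and to $o_X$. There are $O(Nk)$ edges.

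A vertex $x\in X$ is at distance $3$ from the copies of vectors orthogonal to it, and at distance at most $2$ from all other vertices. So $\sigma_h(x)=3h$ if the group contains a vector orthogonal to $x$, and $\sigma_h(x)\le2h$ otherwise. A $(3/2-\delta)$-approximation distinguishes these cases. Over all groups, the time is
\[
O\big(h\cdot Nk\cdot N^{1-\gamma-\eta}\big)=O(N^{2-\eta}k).\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:conc}
For a sufficiently large constant $C$, inequality \eqref{eq:sample} holds with high probability.
\end{lemma}
\begin{proof}
If $p=1$, the counts are exact. Otherwise fix $v$ and $\tau$. The variable $Z=p\hat N_v(\tau)$ is binomial with mean $\mu=pN_v(\tau)$. Put $t=\eps\mu+p\eps^2K$, so that $\mu\le t/\eps$. Bernstein's inequality gives
\[
\Pr\big[|Z-\mu|>t\big]\le2\exp\left(-\frac{t^2}{2(\mu+t/3)}\right)\le2e^{-3\eps t/8}\le2e^{-3p\eps^3K/8}=2n^{-3C/8}.
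\]
For each $v$, at most $n$ different sets $\{u:\dm(u,v)>\tau\}$ arise as $\tau$ varies. A union bound over these at most $n^2$ sets completes the proof.
\end{proof}

\end{document}
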